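\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{step}{\hspace{-4pt}}[subsection]

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title{A short proof of the effective finiteness theorem\\
for rational maps to varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent A complex variety of general type has only finitely many birational
classes of rational maps of finite degree onto varieties of general type.
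Guerra and Pirola bounded their number in terms of the dimension $n$, the
canonical volume, and the index $r_n$ of uniform pluricanonical birationality.
We give a short proof of both results, with a closed formula for the bound.
Besides the existence of $r_n$ and resolution of singularities, the main tools
are the theorems of Stokes and B\'ezout.
\end{abstract}

\section*{Introduction}

Fix a complex projective variety $X$ of general type, with dimension $n$ and
canonical volume $v$. The finiteness theorem, formerly the Iitaka-Severi
conjecture, says that the dominant rational maps from $X$ to $n$-dimensional
varieties of general type fall into finitely many birational equivalence
classes. Maehara \cite{M} proved it for the targets whose $m$-canonical map is
birational, $m$ being fixed. Hacon and McKernan \cite{HK}, Takayama \cite{Tak}
and Tsuji \cite{Tsu} later showed that one value $m=r_n$ serves for all targets.
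Guerra and Pirola \cite{GP} then proved that the number of classes has a bound
$B(n,v)$ which is computable from $r_n$.

The proof in \cite{GP} obtains the rigidity of families of maps from semistable
reduction, Kawamata's semipositivity theorem \cite{K} and Siu's invariance of
plurigenera \cite{S}. It uses Takayama's extension theorem \cite{Tak2} to show
that general type is an open condition, and it estimates the complexity of Chow
varieties by means of Gr\"obner bases. The sequel \cite{GP2} replaces Chow
varieties with linear projections. It keeps the same rigidity and extension
theorems, and leaves the corresponding computation of $B$ open. More recently
Bartsch, Javanpeykar and Rousseau \cite{BJR} have extended the finiteness
statement to maps whose orbifold base is of general type.

Here we prove finiteness and the estimate together, using none of the tools
listed in the previous paragraph. The bound (theorem \ref{finiteness}) is
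$$B(n,v)=\bigl(1+(n+2)^n\,r_n^{2n}\,v\bigr)^{(n+1)(n+3)(r_n^nv+n)}.$$

There are two main points. The first is a direct proof of rigidity (theorem
\ref{rigidity}). If a pluricanonical form on $X$ depends on parameters and
descends to a varying target, then so do its derivatives, because holomorphic
$(n-1)$-forms on a compact $n$-fold are closed. The second is that this argument
allows poles on the target, so we never have to ask which members of a family
are of general type. We attach a subfield of $\C(X)$ to any $n+1$ pluricanonical
forms with nonzero Jacobian, and we count all these subfields. On an irreducible
set of parameters the subfield is constant outside a hypersurface of bounded
degree (proposition \ref{generic}), and induction on the dimension concludes.

Several ideas are borrowed. The formulation of rigidity as the constancy of a
space of forms is Maehara's. Extracting a root of a pluricanonical form on a
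covering is a classical device, see \cite[\S 14]{U} and \cite{K}. Forms with
poles on the target and regular pullback belong to Campana's theory \cite{C},
and are used in \cite{BJR}. Linear parameters for maps appear in \cite{KO} and
\cite{GP2}, the volume bounds degrees in \cite{HK} and \cite{GP}, and the final
induction is of the kind used by Heintz \cite{He}.

The proof occupies \S\S 1--4. In \S 5, which is not needed for it, we recover
the intermediate result of \cite{GP} on components of Chow varieties. There, and
only there, we appeal to \cite{Tak2}.

\section{Preliminaries on pluricanonical maps}

Varieties are irreducible and defined over $\C$. All our statements are
birational, so we take $X$ smooth, projective and of general type, of dimension
$n\geq1$. We put $F=\C(X)$.

Two dominant rational maps $f:X\dashrightarrow Y$ and $f':X\dashrightarrow Y'$
are {\em birationally equivalent} if $f'=g\circ f$ with $g$ birational. This
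means that $\C(Y)$ and $\C(Y')$ pull back to the same subfield of $F$. So our
task is to count subfields.

\subsection{Uniform birationality}

The integer $r_n$ in the estimate is defined by the following theorem of
\cite{HK}, \cite{Tak}, \cite{Tsu}.

\begin{thm}\label{uniform}
There is an integer $r_n>0$, depending only on $n$, such that the map given by
$|r_nK_Y|$ is birational onto its image whenever $Y$ is a smooth projective
$n$-fold of general type.
\end{thm}

\subsection{Volume and degree}

The canonical volume is $v=\limsup_j\, n!\,h^0(X,jK_X)/j^n$. We recall a
standard inequality.

\begin{lem}\label{volume}
If some sections of $\ell K_X$, with $\ell\geq1$, define a rational map to a
projective space whose closed image $X'$ has dimension $n$, then
$\deg X'\leq \ell^nv$.
\end{lem}

\begin{proof}
The part of degree $j$ of the homogeneous coordinate ring of $X'$ injects into
$H^0(X,j\ell K_X)$, and its dimension is asymptotic to $(\deg X')\,j^n/n!$.
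\end{proof}

The degree of a nondegenerate projective variety exceeds its codimension. Hence,
if the $m$-canonical image of $X$ has dimension $n$, we have
\begin{equation}\label{sections}
m^nv\geq1,\qquad h^0(X,mK_X)\leq m^nv+n.
\end{equation}

\section{Rigidity}

\subsection{Forms that descend}

Let $m$ be any positive integer and put $V=H^0(X,mK_X)$. Let $T$ be a variety,
and write
$$k=\C(T),\qquad \cF=\C(X\times T).$$
An element of $V\otimes k$ is a regular $m$-canonical form on $X$ depending
rationally on a point of $T$. We denote by $d_X$ the differential in the
directions of $X$.

Let $k\subset\cL\subset\cF$ be an intermediate field with $[\cF:\cL]<\infty$.
It is the function field of a family of targets. We say that a rational relative
$m$-canonical form on $X\times T$ {\em descends to} $\cL$ if it can be written as
$$g\,(d_Xy_1\wedge\dots\wedge d_Xy_n)^{\otimes m}
\qquad\mbox{with } g,y_1,\dots,y_n\in\cL.$$
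By the chain rule one can always take for the $y_i$ a fixed transcendence basis
of $\cL$ over $k$. So the forms that descend make up a vector space of dimension
one over $\cL$. Let $\cW$ be its intersection with $V\otimes k$, a vector space
over $k$.

\begin{thm}\label{rigidity}
There is a complex subspace $W\subset V$ such that $\cW=W\otimes k$.
\end{thm}

\subsection{Proof of the theorem}

Let $t_1,\dots,t_b$ be a transcendence basis of $k$ over $\C$. We may assume
$b\geq1$. We are free to shrink $T$, so we take $T$ smooth and the $t_i$ regular,
with differentials forming a basis at every point. The derivations
$\partial_i=\partial/\partial t_i$ act on $V\otimes k$ through the second factor.

\begin{step}\label{closed}
{\em Let $Z\to T$ be smooth and projective of relative dimension $n$. Let $\beta$
be a regular form of degree $n+b-1$ on $Z$, with $dt_i\wedge\beta=0$ for all $i$.
Then $d\beta=0$.}

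Locally we have $\beta=dt_1\wedge\dots\wedge dt_b\wedge\gamma$, where $\gamma$ is
a holomorphic $(n-1)$-form, unique modulo the $dt_i$. So the local forms
$\gamma$ define a global holomorphic form $\gamma_t$ on each fibre $Z_t$. By
Stokes' theorem
$$\int_{Z_t}d\gamma_t\wedge\overline{d\gamma_t}=0.$$
As $d\gamma_t$ is a holomorphic $n$-form, it must vanish. Thus $d\gamma$ is zero
modulo the $dt_i$, and $d\beta=0$.
\end{step}

\begin{step}\label{derivative}
{\em If $u\in\cW$, then $\partial_iu\in\cW$ for all $i$.}

We may assume that $i=1$, that $u\neq0$, and that the coefficients of $u$ are
regular on $T$. We must show that the function $\partial_1u/u$ belongs to $\cL$.

Choose a transcendence basis $z_1,\dots,z_n$ of $F$ and write
$u=\varphi\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ with $\varphi\in\cF$. Let
$\cM$ be a finite Galois extension of $\cL$ containing $\cF$ and a root
$\varphi^{1/m}$. Resolving the normalization of $X\times T$ in $\cM$, we get a
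smooth variety $Z$, projective over $X\times T$, with function field $\cM$. After
shrinking $T$, the morphism $Z\to T$ is smooth.

Consider $\eta=\varphi^{1/m}dz_1\wedge\dots\wedge dz_n$ as a rational section of
the pullback to $Z$ of the line bundle $\Omega^n_X$. It is regular, because its
$m$-th power $u$ is regular. It therefore defines a regular $n$-form on $Z$. Put
$$\alpha=dt_2\wedge\dots\wedge dt_b\wedge\eta,\qquad \omega=dt_1\wedge\alpha,$$
where $\alpha=\eta$ if $b=1$. Then $\omega$ is a nonzero form of top degree, and
differentiating in the coordinates $t,z$ gives
\begin{equation}\label{dalpha}
d\alpha=\frac1m\,\frac{\partial_1u}{u}\;\omega .
\end{equation}

Let $\sigma\in{\rm Gal}(\cM/\cL)$, viewed as a birational map of $Z$ to itself
over $T$. Since $Z$ is smooth, and proper over $T$, this map is defined outside a
subset of codimension at least two. Hence $\sigma^*\alpha$ is regular on $Z$.
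Since $u$ descends, we have
$$\omega^{\otimes m}=g\,(dt_1\wedge\dots\wedge dt_b\wedge
dy_1\wedge\dots\wedge dy_n)^{\otimes m}$$
with $g,y_j\in\cL$. The right side is fixed by $\sigma$, so
$\sigma^*\omega=\zeta\omega$ for some $m$-th root of unity $\zeta$.

The regular form $\beta=\sigma^*\alpha-\zeta\alpha$ now satisfies
$dt_1\wedge\beta=\sigma^*\omega-\zeta\omega=0$. For $i\geq2$ it satisfies
$dt_i\wedge\beta=0$, because $dt_i\wedge\alpha=0$ and $\sigma$ fixes $t_i$. By
\ref{closed} it is closed, that is,
$$\sigma^*d\alpha=\zeta\,d\alpha.$$
So $\sigma$ multiplies $d\alpha$ and $\omega$ by the same constant, and by
(\ref{dalpha}) it fixes $\partial_1u/u$. This holds for every $\sigma$, whence
$\partial_1u/u\in\cL$.
\end{step}

\begin{step}
{\em Conclusion.} Choose a basis of $V$, and take the basis of $\cW$ which is in
reduced row echelon form with respect to it. If $w$ is one of its vectors, then
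$\partial_iw$ has zero entries in all pivot positions. It lies in $\cW$ by
\ref{derivative}, so it is zero. The entries of $w$ are thus killed by every
$\partial_i$, which means that $w\in V$. \qed
\end{step}

\section{Boundedness}

In this section and the next we take $m=r_n$, and we put
$$a=(n+1)m+1,\qquad E=\lfloor (am)^nv\rfloor,\qquad D=aE(E+1)^{n+1}.$$

\subsection{The field attached to $n+1$ forms}\label{field}

Let $s=(s_0,\dots,s_n)\in V^{n+1}$. In local coordinates write
$s_i=\varphi_i\,(dz)^{\otimes m}$, where $dz=dz_1\wedge\dots\wedge dz_n$, and
define the Jacobian
$$J(s)=\det\Bigl(\varphi_i,\ \frac{\partial\varphi_i}{\partial z_1},\ \dots,\
\frac{\partial\varphi_i}{\partial z_n}\Bigr)_{0\leq i\leq n}\,(dz)^{\otimes a}.$$
It vanishes if $s_0=0$. Otherwise it equals
$s_0^{n+1}\,dx_1\wedge\dots\wedge dx_n$, with $x_i=s_i/s_0$. So $J(s)$ is a well
defined regular section of $aK_X$, linear in each $s_i$.

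Let $U\subset V^{n+1}$ be the Zariski open set where $J(s)\neq0$. It consists of
those $s$ for which $s_0\neq0$ and $x_1,\dots,x_n$ are algebraically independent.
For $s\in U$ we define
$$h=\frac{(dx_1\wedge\dots\wedge dx_n)^{\otimes m}}{s_0}=\frac{J(s)^m}{s_0^a},
\qquad L(s)=\C(x_1,\dots,x_n,h)\subset F.$$
Thus $L(s)$ is the smallest subfield to which all the $s_i$ descend.

The map $(x_1,\dots,x_n,h)$ sends $X$ onto a dense subset of a hypersurface. In
homogeneous coordinates it is given by the sections
$$s_0^a,\quad s_0^{a-1}s_1,\quad\dots,\quad s_0^{a-1}s_n,\quad J(s)^m$$
of $amK_X$. By lemma \ref{volume}, {\em the irreducible polynomial relation among
$x_1,\dots,x_n,h$ has total degree at most $E$.}

\subsection{Variation of the field}

We shall use the following fact of linear algebra. Let $T$ be an affine variety
with function field $k$. Finitely many elements of $F\otimes\C[T]\subset\cF$,
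written in a basis of $F$ over $\C$, give the rows of a matrix with entries in
$\C[T]$. Looking at its minors, we see that if these elements are linearly
dependent over $k$, then their values at every point of $T$ are dependent over
$\C$. If instead they are independent over $k$, then some minor using all the
rows is nonzero, and the values are independent wherever this minor does not
vanish. To apply this to pluricanonical forms, we identify them with functions
by fixing a nonzero rational $n$-form on $X$.

\begin{prop}\label{generic}
Let $T\subset V^{n+1}$ be an irreducible closed subset which meets $U$. There are
a subfield $L_T\subset F$ and a polynomial $P$ on $V^{n+1}$, of degree at most
$D$ and not identically zero on $T$, such that for every $s\in T\cap U$:
\begin{enumerate}
\item $L(s)\subset L_T$;
\item $L(s)=L_T$ if $P(s)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion of $T$ in $V^{n+1}$ has components
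$\bs_0,\dots,\bs_n\in V\otimes\C[T]$. Applying to them the formulas of
\S\ref{field}, with $d_X$ in place of $d$, we get functions
$\bx=(\bx_1,\dots,\bx_n)$ and $\bh$ on $X\times T$. As $T$ meets $U$, we have
$\bh\neq0$, and $\bx$ is a transcendence basis of $\cF$ over $k$. Put
$$\cL=k(\bx,\bh),\qquad e=[\cL:k(\bx)],\qquad L_T=\cL\cap F.$$
Below, $s$ is a point of $T\cap U$, and $x=(x_1,\dots,x_n)$ and $h$ are its
associated functions on $X$.

1. The forms $\bs_0=\bh^{-1}(d_X\bx_1\wedge\dots\wedge d_X\bx_n)^{\otimes m}$ and
$\bs_i=\bx_i\bs_0$ descend to $\cL$. By theorem \ref{rigidity} they lie in
$W\otimes k$, so $T\subset W^{n+1}$. Therefore the forms $s_0,\dots,s_n$, regarded
as constant families, descend to $\cL$ as well. Their ratios $x_i$ then lie in
$\cL$. It follows that $(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$ descends, and
its ratio $h$ with $s_0$ lies in $\cL$. Thus $L(s)\subset L_T$.

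2. We first show that
\begin{equation}\label{upper}
[L_T:\C(x)]\leq e.
\end{equation}
Any elements $g_0,\dots,g_e$ of $L_T$ are dependent over $k(\bx)$. So finitely
many of the products $\bx^\nu g_i$, with $\nu$ a multi-index, are dependent over
$k$. Multiplied by a common power of $\bs_0$, they lie in $F\otimes\C[T]$. Hence
the corresponding products $x^\nu g_i$ are dependent over $\C$. Since
$x_1,\dots,x_n$ are algebraically independent, this is a nontrivial relation
among the $g_i$ over $\C(x)$, and (\ref{upper}) follows.

Next consider the elements
$$\bs_0^{aE}\,\bx^\nu\bh^j=
\bs_0^{aE-|\nu|-aj}\,\bs_1^{\nu_1}\cdots\bs_n^{\nu_n}\,J(\bs)^{mj},
\qquad |\nu|+j\leq E,\quad 0\leq j<e.$$
They are independent over $k$, by the definition of $e$. There are at most
$(E+1)^{n+1}$ of them, and each is the restriction to $T$ of a polynomial map of
degree at most $aE$ on $V^{n+1}$. A suitable minor is therefore a polynomial $P$
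of degree at most $D$, not identically zero on $T$, such that the monomials
$x^\nu h^j$ in this range are independent over $\C$ whenever $P(s)\neq0$.

For such an $s$, the irreducible relation among $x$ and $h$, having total degree
at most $E$, must have degree at least $e$ in $h$. By Gauss's lemma
$[L(s):\C(x)]\geq e$. Together with point 1 and (\ref{upper}), this gives
$L(s)=L_T$.
\end{proof}

\section{Finiteness}

We can now prove the finiteness theorem with its estimate, which are theorem 4.1
and proposition 4.4 of \cite{GP}.

\begin{thm}\label{finiteness}
Suppose that $X$ is a complex projective variety of general type with dimension
$n$ and canonical volume $v$. Then the dominant rational maps from $X$ to
$n$-dimensional projective varieties of general type form at most
$$B(n,v)=\bigl(1+(n+2)^n\,r_n^{2n}\,v\bigr)^{(n+1)(n+3)(r_n^nv+n)}$$
birational equivalence classes.
\end{thm}

We count the fields $L(s)$, and then we check that every target occurs among
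them.

\subsection{Counting the fields}

The degree of an affine variety is understood to be that of its projective
closure.

\begin{prop}\label{count}
Let $T\subset V^{n+1}$ be an irreducible closed subset of dimension $b$. The
number of distinct fields $L(s)$ with $s\in T\cap U$ is at most $(D+1)^b\deg T$.
\end{prop}

\begin{proof}
We use induction on $b$. The assertion is clear if $b=0$ or if $T$ misses $U$.
Otherwise take $P$ as in proposition \ref{generic}. The points where $P\neq0$
give a single field. The irreducible components of $T\cap\{P=0\}$, if there are
any, have dimension $b-1$, and by B\'ezout's theorem \cite[I.7.7]{Ha} their degrees
add up to at most $D\deg T$. So the number of fields is at most
$$1+(D+1)^{b-1}D\deg T\ \leq\ (D+1)^b\deg T,$$
as required.
\end{proof}

\subsection{Proof of the finiteness theorem}

Let $f:X\dashrightarrow Y$ be dominant, with $Y$ of general type and of dimension
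$n$. We may take $Y$ smooth and projective, and we regard $\C(Y)$ as a subfield
of $F$. Since $f$ is defined in codimension one, the space
$A=f^*H^0(Y,mK_Y)$ is contained in $V$. By theorem \ref{uniform} the ratios of
its elements generate $\C(Y)$. In particular the linear space $T=A^{n+1}$
meets $U$.

For every $s\in T\cap U$ we have $L(s)\subset\C(Y)$, because the functions $x_i$
and $h$ can be computed on $Y$. Since $T$ is irreducible, proposition
\ref{generic} provides an $s\in T\cap U$ with $L(s)=L_T$. Given $w\in A$, the
point $(s_0,s_1+cw,s_2,\dots,s_n)$ is still in $T\cap U$ for small $c\neq0$. By
point 1 of the proposition, $L_T$ contains $(s_1+cw)/s_0$ as well as $s_1/s_0$,
hence it contains $w/s_0$. These ratios generate $\C(Y)$, and so
$$\C(Y)=L(s).$$

Proposition \ref{count}, applied to the whole space $V^{n+1}$, now bounds the
number of classes by $(D+1)^{(n+1)\dim V}$. By (\ref{sections}) we have
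$\dim V\leq m^nv+n$ and $a\leq E$. Since also $a\leq(n+2)m$, we get
$$D+1\ \leq\ (E+1)^{n+3}\ \leq\ \bigl(1+(n+2)^nm^{2n}v\bigr)^{n+3},$$
and the theorem follows. \qed

\begin{rem}
Theorem \ref{uniform} has served only to choose $m$. Without it, the same proof
shows for every $m$ that the targets with birational $m$-canonical map give
finitely many classes, as in \cite{M}, with the above bound and $m$ in place of
$r_n$. Indeed (\ref{sections}) holds as soon as there is one such target.
\end{rem}

\section{Remarks on Chow varieties}

The estimate in \cite{GP} passes through a comparison between classes of maps and
irreducible components of certain sets of graphs \cite[theorem 4.3]{GP}. Our count
bypasses this comparison. We show here that it too can be derived from theorem
\ref{rigidity}, if one adds Takayama's lower semicontinuity of plurigenera
\cite{Tak2}:

\smallskip
{\em For a projective surjective morphism with connected fibres from a variety to
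a smooth curve, each plurigenus of an irreducible component of a fibre is at most
the corresponding plurigenus of the general fibre.}
\smallskip

\noindent Plurigenera are computed on smooth models. Let $X'$ be a projective
birational model of $X$.

\begin{prop}\label{chow}
Let $G$ be an irreducible locally closed subset of a Chow variety of
$X'\times\PP^M$. Assume that its points are graphs of rational maps of finite
degree $\geq\delta$ onto their images. Then the maps in $G$ with degree $\delta$
and image of general type are all birationally equivalent.
\end{prop}

\begin{proof}
Join two such maps by an irreducible curve in $G$, with normalization $T$. The
family of graphs defines a rational map $X\times T\dashrightarrow\PP^M\times T$,
which restricts to the corresponding map $f_t$ for each $t\in T$. Let $\cY$ be its
closed image and put $\cL=\C(\cY)$. Then $[\cF:\cL]\geq\delta$, this being the
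degree of the general $f_t$.

The generic fibre of $\cY\to T$ is geometrically irreducible, being dominated by
$X$, so all fibres are connected. Some fibre has a component of general type. By
Takayama's theorem the generic fibre is of general type too. Hence, for suitable
$m$, the ratios of elements of $\cW$ generate $\cL$ over $k$. By theorem
\ref{rigidity} we then have $\cL=\C(Y\times T)$, where $Y$ is a smooth model of
the subfield $L\subset F$ generated by the ratios of elements of $W$. In
particular $[F:L]=[\cF:\cL]\geq\delta$.

We finish as in \cite[\S 4]{GP2}. The map $Y\times T\dashrightarrow\PP^M$ is
defined in codimension one, so it restricts to each $Y\times\{t\}$. The subfield
of $F$ defined by any $f_t$ is therefore contained in $L$. If
$\deg f_t=\delta$, it must equal $L$.
\end{proof}

In the disjoint union considered in \cite{GP}, the pieces indexed by an integer
$\delta>1$ consist of graphs of maps of degree divisible by $\delta$. Their other
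indices range far enough to include every map of degree $\delta$ onto an
$r_n$-canonically embedded target of general type. Assign to each class of degree
$\delta$ an irreducible component of one of these pieces which contains such a
representative. By proposition \ref{chow} this assignment is injective, and this
is the comparison in question.

\end{document}
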